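\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\mathbf v}
\newcommand{\Y}{\mathbf Y}
\newcommand{\V}{\mathbf V}
\newcommand{\n}{\mathbf n}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

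\title[Unconditional sharp interface limit]{Unconditional sharp interface limit of a non-isothermal Navier--Stokes/Allen--Cahn model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels, Marveggio and Poiatti obtained the sharp interface limit of a non-isothermal Navier--Stokes/Allen--Cahn model for a bounded latent heat, assuming convergence of both the heat content and the interfacial energy. We prove a global-in-time limit theorem in two and three dimensions without either assumption. It holds for a larger range of heat capacities and conductivities, and also for the linear latent heat given by the thermodynamic derivation. We construct suitable weak solutions and show that they converge, along a subsequence, to an integral varifold solution which conserves energy and has the expected interfacial entropy production. We also show that convergence of the interfacial energy is false in general, even for classical solutions with well-prepared data and a spherical initial interface.
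\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain with outer normal $\n$. We study the limit $\eps\to0$ in the model of Abels, Marveggio and Poiatti \cite{AMP} for a heat conducting mixture of two incompressible fluids. The velocity $\ve$, the pressure $p$, the phase field $\vp$ and the absolute temperature $\theta$ satisfy
\begin{align}
\partial_t\ve+\dv(\ve\otimes\ve)+\nabla p&=\dv(\bS+\bT),\qquad \dv\ve=0,\label{eq:NS}\\
\eps D_t\vp+w&=\ell(\theta),\label{eq:AC}\\
D_tQ(\theta)+\ell(\theta)D_t\vp&=\dv(\kappa(\theta)\nabla\theta)+\dd.\label{eq:heat}
\end{align}
Here $D_t=\partial_t+\ve\cdot\nabla$, $W(z)=\frac14(1-z^2)^2$, and
\begin{gather*}
e=\tfrac\eps2|\nabla\vp|^2+\tfrac1\eps W(\vp),\qquad w=-\eps\Delta\vp+\tfrac1\eps W'(\vp),\qquad \bT=eI-\eps\nabla\vp\otimes\nabla\vp,\\
\bS=\nu(\theta)(\nabla\ve+\nabla\ve^{\mathsf T}),\qquad \dd=\bS:\nabla\ve+\eps|D_t\vp|^2 .
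\end{gather*}
The heat content $Q$ grows like $\theta^{1+\alpha}$, the conductivity $\kappa$ grows like $\theta^\beta$, and $\ell$ is the latent heat. We impose complete slip for $\ve$ and homogeneous Neumann conditions for $\vp$ and $\theta$.\footnote{Compared with \cite{AMP}, we absorb $e$ into the pressure and normalize the viscous heating as $\bS:\nabla\ve$, as conservation of energy requires. In the limit equations we keep the factor $2$ coming from the jump of $\vp$.}

Formally, $\vp\to2\chi-1$, where $\chi$ is the indicator of a moving set $A(t)$ whose boundary has surface tension $\sigma=\int_{-1}^1\sqrt{2W}$. The outward speed $V$ of the interface relative to the fluid is its mean curvature plus $2\ell(\theta)/\sigma$, and the interface is a heat source of density $\sigma V^2-2\ell(\theta)V$. In \cite{AMP} this limit is justified in a $BV$ formulation for well-prepared data, bounded $\ell$, $\frac12<\alpha\le1$ and $\beta\ge2$, under the two hypotheses
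\begin{align}
\limsup_{\eps\to0}\int_0^T\!\!\int_\Omega Q(\theta_\eps)&\le\int_0^T\!\!\int_\Omega Q(\theta),\tag{H1}\label{H1}\\
\lim_{\eps\to0}\int_0^T\!\!\int_\Omega e_\eps&=\sigma\int_0^T|\nabla\chi(t)|(\Omega)\,dt.\tag{H2}\label{H2}
\end{align}
The entropy produced by the interface appears there as an unidentified measure. The linear latent heat, for which the model is derived, is excluded from both the weak existence theorem and the limit theorem.

Hypothesis \eqref{H2} goes back to Luckhaus and Sturzenhecker \cite{LS}; see \cite{LaSi} for phase fields. Varifolds are the usual way to avoid it, as in \cite{Ilm} for the Allen--Cahn equation, \cite{Son} for the Caginalp system and \cite{Chen} for the Cahn--Hilliard equation. Building on R\"oger and Sch\"atzle \cite{RS}, Mugnai and R\"oger \cite{MR1,MR2} treated Allen--Cahn equations with a forcing $g_\eps$ for which $\eps^{-1}\|g_\eps\|_{L^2}^2$ is bounded. The forcing $\ell(\theta_\eps)$ does not satisfy this. Stationary problems with Sobolev forcing were studied in \cite{RT}.

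With a fluid, the global results that we know of are isothermal. Liu, Sato and Tonegawa \cite{LST} considered shear-thickening fluids. Liu and Tonegawa \cite{LT} recently proved convergence to an integral Brakke flow for a Newtonian fluid on the two-dimensional torus; they also review Poiatti's construction of De Giorgi solutions by minimizing movements. Convergence to a given smooth solution is proved in \cite{HL}. For weak solutions of related non-isothermal models at fixed $\eps$ we refer to \cite{ERS,LRS,BF}.

We prove three results.
\begin{enumerate}[leftmargin=*]
\item Suitable weak solutions exist globally (Theorem \ref{thm:ex}). For bounded $\ell$ we only need $0<\alpha\le1$, $\beta\ge0$ and $2\alpha<3\beta+1$. Linear $\ell$ is allowed if $\frac12<\alpha\le1$ and $\beta>2$.
\item In the same range, and for all initial phase fields of bounded energy, a subsequence converges to an integral varifold solution (Theorem \ref{thm:lim}). Neither \eqref{H1} nor \eqref{H2} is assumed. The temperature converges strongly, energy is conserved, and the entropy inequality contains the term $|V|^2/\ell(\theta)$ on the interface.
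\item Hypothesis \eqref{H2} can fail under all the other assumptions of \cite{AMP} (Theorem \ref{thm:cex}). A sphere can collapse onto $\partial\Omega$ and keep its energy there for a set of times of positive measure.
\end{enumerate}

The second result rests on three ideas. First, testing the capillary stress with $y/|y|$, as in a monotonicity formula, bounds the Newtonian potential of $W(\vp)/\eps$. This gives a trace inequality on the diffuse interface, which hole filling \cite{Wid} makes compact. A density bound with the same time integrability is used in two dimensions in \cite{LT}. Second, the shift $\vp\mapsto\vp-\frac\eps2\ell(\theta)$, familiar from formal asymptotics, produces after mollification a function to which \cite{RS} applies. Third, we bound the work $\int\ell(\theta)D_t\vp$ of the latent heat by combining the trace inequality with the renormalized heat equation. The last step is what allows a linear $\ell$, for which the entropy controls only $\dd/\theta$.

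The third result comes from a shooting argument. Stationary layers at a Neumann boundary are known \cite{MNW}, and the theory of \cite{MT} allows for energy on the boundary. Here such a layer is reached dynamically from well-prepared data.

We do not prove multiplicity one in the interior, nor Brakke's inequality. Theorem \ref{thm:cex} refutes \eqref{H2}, but it leaves open whether a limit with well-prepared data must satisfy the $BV$ equations of \cite{AMP}. We also do not treat linear $\ell$ with $\beta\le2$.

\subsection*{Outline}
Sections \ref{sec:not} and \ref{sec:main} contain the notation and the statements. Existence is proved in Section \ref{sec:ex} and the sharp interface limit in Section \ref{sec:lim}. The counterexample is in Section \ref{sec:cex}. The appendix states the two results on phase fields that we quote.

\section{Notation and functional setting}\label{sec:not}

\begin{enumerate}[label=(N\arabic*),leftmargin=*]
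\item We write $\Omega_T=\Omega\times(0,T)$, $\iint$ for the Lebesgue integral over $\Omega_T$, $L^a_tX$ for $L^a(0,T;X)$, and $\|\cdot\|_a$ for the norm of $L^a(\Omega)$. The space $L^2_\sigma$ consists of the solenoidal fields tangent to $\partial\Omega$, and $H^2_N=\{u\in H^2:\partial_\n u=0\}$. The Neumann Laplacian is $\Delta_N$. We use the three-dimensional Sobolev exponents, which are also valid for $d=2$. Korn's inequality gives $\|\ve\|_{H^1}^2\le C\int(\bS:\nabla\ve+|\ve|^2)$.
\item Test functions belong to $\cD=C^1_c(\Ob\times[0,T))$. A vector field is \emph{tangential} if its normal component vanishes on $\partial\Omega$. A \emph{time cutoff} is a nonincreasing $\zeta\in C^1_c([0,T))$ with $\zeta(0)=1$.
\item Measures converge in the weak-$*$ sense, and $\|\mm\|$ is the total mass of $\mm$. We put $\mu^t_\eps=e_\eps(\cdot,t)\,dx$. For $BV$ functions and rectifiability see \cite{AFP}.
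\item ``Bounded in $L^{1+}$'' means bounded in $L^a(\Omega_T)$ for some $a>1$. Let $f_n\to f$ a.e.\ and $g_n\rightharpoonup g$ in $L^1$. If $f_ng_n$ is bounded in $L^{1+}$, then $f_ng_n\rightharpoonup fg$. If $f_n\ge0$, then $\liminf\iint f_n|g_n|^2\ge\iint f|g|^2$. Both facts follow from Egorov's theorem.\label{N4}
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Assumptions on the coefficients}
The viscosity $\nu$ is continuous and lies between two positive constants. Moreover,
\[
Q(z)=\frac{z^{1+\alpha}}{1+\alpha},\qquad \kappa(z)=\kappa_1+\kappa_2z^\beta,\qquad 0<\alpha\le1,\quad\beta\ge0,\quad\kappa_1,\kappa_2>0 .
\]
We always assume one of the following.
\begin{itemize}
\item[(B)] $\ell\in C^1([0,\infty))$ is bounded and concave, $\ell(0)=0$, $\ell'>0$, and $2\alpha<3\beta+1$. We set $k=0$.
\item[(L)] $\ell(z)=\lambda z$ with $\lambda>0$, $\alpha>\frac12$ and $\beta>2$. We set $k=1$.
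\end{itemize}
We fix $\delta\in(0,\alpha/3)$ so small that the exponents
\[
s=\tfrac12(\beta+1-\delta),\qquad q=2s+\tfrac23(1+\alpha)
\]
satisfy
\begin{equation}\label{eq:exp}
3s>1+\alpha,\qquad s>\tfrac32k,\qquad 2k+\delta\le\tfrac43(1+\alpha).
\end{equation}
Then $q>1+\alpha$, $q>\beta+1+\delta$ and $q>3k$.

Let $\mathcal A$ be the cone of nonincreasing $h\in C^1((0,\infty))$ with $0\le h\le C(1+1/\ell)$ for some $C$. We put $Q_h(z)=\int_0^zhQ'$. The thermal entropy is $\Lambda=Q_{1/\ell}$. Note that $Q_h\le C(1+Q)$. The argument $\theta$ of the coefficients is often omitted.

\subsection{Existence of global-in-time weak solutions}
Let $\ve_0\in L^2_\sigma$, $\vp_0\in H^1$ and $0\le\theta_0\in L^{1+\alpha}$, with $\theta_0\not\equiv0$.

\begin{definition}\label{def:suit}
A \emph{suitable weak solution} is a quadruple $(\ve,p,\vp,\theta)$ with
\begin{gather*}
\ve\in L^\infty_tL^2_\sigma\cap L^2_tH^1,\qquad \theta\in L^\infty_tL^{1+\alpha},\qquad (1+\theta)^s\in L^2_tH^1,\qquad\theta>0\text{ a.e.},\\
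\vp\in L^\infty_tH^1\cap L^2_tH^2_N,\qquad D_t\vp\in L^2(\Omega_T),\qquad\vp(0)=\vp_0,
\end{gather*}
and $p\in L^{5/3}(\Omega_T)$ of zero spatial mean, such that \eqref{eq:AC} holds a.e.\ and the following relations hold, all terms being integrable.
\begin{enumerate}[leftmargin=*]
\item (Balance of momentum) For all tangential $\Y\in\cD^d$,
\begin{equation}\label{eq:mom}
\iint\big(\ve\cdot\partial_t\Y+(\ve\otimes\ve-\bS)\!:\!\nabla\Y+p\dv\Y\big)+\int_\Omega\ve_0\cdot\Y(0)=\iint\bT\!:\!\nabla\Y .
\end{equation}
\item (Balance of energy) With $\mathcal E=e+\frac12|\ve|^2+Q$ and $\mathbf q=(\frac12|\ve|^2+Q+p)\ve-\bS\ve-\kappa\nabla\theta$,
\begin{equation}\label{eq:en}
\iint\big(\mathcal E\partial_t\zeta+(\mathbf q-\eps\partial_t\vp\nabla\vp)\cdot\nabla\zeta\big)+\int_\Omega\mathcal E(0)\zeta(0)=0\qquad\text{for all }\zeta\in\cD .
\end{equation}
\item (Renormalized heat inequality) For every $h\in\mathcal A$, the functional
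\begin{equation}\label{eq:mh}
\langle\mm_h,\zeta\rangle=\iint\big(-Q_hD_t\zeta+h\kappa\nabla\theta\cdot\nabla\zeta+h\ell D_t\vp\,\zeta\big)-\int_\Omega Q_h(\theta_0)\zeta(0),\qquad\zeta\in\cD,
\end{equation}
is a measure on $\Ob\times[0,T)$ with
\begin{equation}\label{eq:ren}
\mm_h\ge h\,\dd+|h'|\kappa|\nabla\theta|^2 .
\end{equation}
\end{enumerate}
\end{definition}

The choice $h=1/\ell$ gives the entropy inequality of \cite{AMP}. Renormalized heat inequalities are due to Feireisl \cite{Fei}. The use of the pressure in a local energy balance under slip conditions follows \cite{BFM}.

\begin{theorem}[Existence]\label{thm:ex}
Assume \textup{(B)} or \textup{(L)}. For all $\eps,T>0$ and all data as above there is a suitable weak solution.
\end{theorem}

\subsection{Varifold solutions of the sharp interface model}

\begin{definition}\label{def:var}
A \emph{varifold solution} with data $(\ve_0,\theta_0,\chi_0,\mu_0)$ consists of $\ve$ and $\theta$ with the regularity of Definition \ref{def:suit} and $\ell(\theta)\in L^2_tH^1$, a pressure $p\in L^1(\Omega_T)$, an indicator function $\chi\in C([0,T];L^1)$ with $\chi(0)=\chi_0$, a measure $\mu=\mu_t\,dt$ on $\Ob\times(0,T)$, and a field $\V\in L^2(\mu;\R^d)$, with the following properties.
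\begin{enumerate}[leftmargin=*]
\item (Structure) For a.e.\ $t$, the measure $\sigma^{-1}\mu_t$ is integer $(d-1)$-rectifiable in $\Omega$, and $\mu_t\ge\sigma|\nabla\chi(t)|$. Let $P$ be the orthogonal projection onto the tangent space of $\mu_t$ in $\Omega$, and onto that of $\partial\Omega$ on $\partial\Omega$. Then $P\V=0$, and $\V=0$ on $\partial\Omega$. Restriction of smooth functions extends to a continuous trace map $L^2_tH^1\to L^1(\mu\llcorner(K\times(0,T)))$ for each compact $K\subset\Omega$.
\item (Balance of momentum) Equation \eqref{eq:mom} holds with right-hand side $\int P:\nabla\Y\,d\mu$.
\item (Motion law) For all tangential $\Y\in\cD^d$,
\begin{equation}\label{eq:law}
\int(P:\nabla\Y+\V\cdot\Y)\,d\mu=2\iint\chi\dv(\ell(\theta)\Y).
\end{equation}
\item (Normal velocity) For all $\zeta\in\cD$,
\begin{equation}\label{eq:tr}
\iint\chi D_t\zeta+\int_\Omega\chi_0\zeta(0)=\int_0^T\!\!\int_\Omega\zeta\,\V\cdot d\nabla\chi(t)\,dt .
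\end{equation}
\item (Conservation of energy) For a.e.\ $t$, the quantity $\mu_t(\Ob)+\int_\Omega(\frac12|\ve|^2+Q)$ equals its initial value. Moreover,
\begin{equation}\label{eq:len}
\partial_t\big(\mu+\tfrac12|\ve|^2+Q\big)+\dv\big((\V+(I-P)\ve)\mu+\mathbf q\big)=0\qquad\text{in }\Omega_T .
\end{equation}
\item (Entropy production) For all $0\le\zeta\in\cD$, with the convention $0/0=0$,
\begin{multline}\label{eq:ent}
\iint\Big(-(\Lambda+2\chi)D_t\zeta+\frac\kappa\ell\nabla\theta\cdot\nabla\zeta\Big)-\int_\Omega(\Lambda(\theta_0)+2\chi_0)\zeta(0)\\
\ge\iint\zeta\Big(\frac{\bS:\nabla\ve}{\ell}+\frac{\ell'\kappa}{\ell^2}|\nabla\theta|^2\Big)+\int\zeta\frac{|\V|^2}{\ell(\theta)}\,d\mu .
\end{multline}
\end{enumerate}
In \eqref{eq:len} and \eqref{eq:ent}, the values of $\ve$ and $\ell(\theta)$ on the interface are their traces.
\end{definition}

By \eqref{eq:law}, $\mu_t$ has a generalized mean curvature $\mathbf H$ in $\Omega$, and $\V\mu_t=\mathbf H\mu_t-2\ell(\theta)\nabla\chi$.

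\begin{theorem}[Unconditional convergence]\label{thm:lim}
Assume \textup{(B)} or \textup{(L)}. Let $(\ve_\eps,p_\eps,\vp_\eps,\theta_\eps)$ be suitable weak solutions with data $(\ve_0,\vp_{\eps,0},\theta_0)$ such that
\begin{equation}\label{eq:data}
\sup_\eps\mu^0_\eps(\Omega)<\infty,\qquad\int_\Omega\Lambda(\theta_0)>2|\Omega| .
\end{equation}
Then every sequence $\eps\to0$ has a subsequence along which $\mu_\eps^0\to\mu_0$ on $\Ob$,
\[
\ve_\eps\to\ve\ \text{in }L^2(\Omega_T),\qquad Q(\theta_\eps)\to Q(\theta)\ \text{in }L^1(\Omega_T),\qquad\vp_\eps\to2\chi-1\ \text{in }C([0,T];L^1),
\]
and, for a.e.\ $t$, $\mu^t_\eps\to\mu_t$ in $\Omega$ and $\mu^t_\eps(\Omega)\to\mu_t(\Ob)$. The limit is a varifold solution.

If \eqref{H2} holds, then $\mu_t=\sigma|\nabla\chi(t)|$ for a.e.\ $t$. The limit is then a $BV$ solution which conserves energy and whose interfacial entropy production is $\sigma|\V|^2\ell(\theta)^{-1}|\nabla\chi|\,dt$.
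\end{theorem}

The second condition in \eqref{eq:data} is also imposed in \cite{AMP}. We use it only to show that the limit temperature is positive. Remark \ref{rem:H1} shows that \eqref{H1} holds automatically even for the weak solutions of \cite{AMP}, which need not be suitable.

\subsection{Failure of energy convergence}
Write $\Sigma(r)=\sigma\cH^{d-1}(\partial B_r)$. The coefficients in the next theorem cover all those allowed in the limit theorem of \cite{AMP}.

\begin{theorem}\label{thm:cex}
Let $d\in\{2,3\}$, $\frac12<\alpha\le1$ and $\beta\ge2$. Let $\ell\in C^2$ satisfy \textup{(B)} and $\ell'(z)\ge c(1+z)^{-2}$ for some $c>0$. Then there are a shell $\Omega=\{R_0<|x|<R_1\}$, a radius $a\in(R_0,R_1)$, a time $T$, a sequence $\eps\to0$, and smooth data $\ve_0=0$, $\theta_0>0$, $|\vp_{\eps,0}|\le1$ satisfying \eqref{eq:data} and
\[
\vp_{\eps,0}\to2\cdot1_{\{|x|<a\}}-1\ \text{ in }L^1,\qquad\mu^0_\eps(\Omega)\to\Sigma(a),
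\]
with the following property. The system has classical solutions with these data, they converge as in Theorem \ref{thm:lim}, and
\[
\nabla\chi(t)=0,\qquad\mu_t(\partial\Omega)\ge\Sigma(R_0)
\]
for all $t$ in a set of positive measure. In particular, \eqref{H2} fails.
\end{theorem}

\section{Global-in-time existence of weak solutions}\label{sec:ex}

\subsection{A compactness lemma for the temperature}
The following lemma is used here and in Section \ref{sec:lim}.

\begin{lemma}\label{lem:temp}
Let $\theta_n\ge0$ be bounded in $L^\infty_tL^{1+\alpha}$, and let $1+\iint|\nabla(1+\theta_n)^s|^2\le X_n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $\|(1+\theta_n)^s\|^2_{L^2_tH^1}+\iint(1+\theta_n)^q\le CX_n$.
\item If $X_n$ is bounded and $\ve_n$ is bounded in $L^2_tH^1$, then $Q(\theta_n)$, $Q(\theta_n)\ve_n$ and $\kappa(\theta_n)\nabla\theta_n$ are bounded in $L^{1+}$.
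\item Let $X_n$ be bounded, $F\in\{Q,\Lambda\}$, and let $f_n$ converge in $L^1(\Omega_T)$. Suppose that $\partial_t(F(\theta_n)+f_n)$ is a sum of spatial derivatives, of order at most two, of uniformly bounded measures. Then a subsequence of $\theta_n$ converges a.e.\ and in $L^a(\Omega_T)$ for all $a<q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Poincar\'e's inequality and $\int(1+\theta)^q\le\|(1+\theta)^s\|_6^2\|(1+\theta)^{1+\alpha}\|_1^{2/3}$.

For (b), use $q>1+\alpha$, $q>\beta+1+\delta$ and $\kappa|\nabla\theta|\le C(1+\theta)^{(\beta+1+\delta)/2}|\nabla(1+\theta)^s|$. For the remaining term put $b=2s/(1+\alpha)>\frac23$. Then $Q(\theta_n)$ is bounded in $L^\infty_tL^1\cap L^b_tL^{3b}$. Interpolation with a parameter between $\frac b{6b-2}$ and $\min\{1,\frac b2\}$ bounds it in $L^{a_1}_tL^{a_2}$ with $a_1>2$ and $a_2>\frac65$. Since $\ve_n$ is bounded in $L^2_tL^6$, (b) follows.

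For (c), note that for each $\eta>0$
\[
|F(y)-F(z)|\le\eta(1+y+z)^q+C_\eta|(1+y)^s-(1+z)^s| .
\]
Hence $F(\theta_n)+f_n$ is approximated in $L^1_{\rm loc}$, uniformly in $n$, by its spatial mollifications. These are bounded in $BV_{\rm loc}(\Omega_T)$. So $F(\theta_n)$ is precompact in $L^1_{\rm loc}$. Since $F$ is strictly increasing and unbounded, (a) gives the claim.
\end{proof}

\subsection{The approximation scheme}
In the rest of this section constants may depend on $\eps$. Let $n\in\mathbb N$ and $\tau>0$. Put $\ell_n=\min\{\ell,n\}$, set $\theta=\min\{\max\{\theta_0,1/n\},n\}$ for $t\le0$, and write $\bar\theta(t)=\theta(t-\tau)$. On successive time intervals of length $\tau$ we solve two problems.

First, $\bar\theta$ being known, let $\bS=\nu(\bar\theta)(\nabla\ve+\nabla\ve^{\mathsf T})$ and solve
\begin{equation}\label{eq:app1}
\begin{gathered}
\langle\partial_t\ve,\Y\rangle+\int_\Omega\Big((\bS-\ve\otimes\ve):\nabla\Y+\tfrac1n\nabla^2\ve:\nabla^2\Y\Big)=\int_\Omega w\nabla\vp\cdot\Y\quad\text{for all }\Y\in H^2\cap L^2_\sigma,\\
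\eps D_t\vp+w=\ell_n(\bar\theta).
\end{gathered}
\end{equation}
The Galerkin method, with Neumann eigenfunctions for $\vp$ and $w$, gives a solution. Indeed, testing with $\ve$ and $w/\eps$ bounds $\ve$ in $L^\infty_tL^2\cap L^2_tH^2$, $\vp$ in $L^\infty_tH^1$ and $w$ in $L^2_tL^2$. Consequently $\vp\in L^2_tH^2_N\cap H^1_tL^2$ and $\partial_t\ve\in L^2_t(H^2\cap L^2_\sigma)'$, and the Aubin--Lions lemma allows us to pass to the limit.

Second, let $\dd=\bS:\nabla\ve+\frac1n|\nabla^2\ve|^2+\eps|D_t\vp|^2$. Put $O=\{\dd\le j\}$, with $j$ so large that the integral of $\dd$ over $O^c$ in the current time interval is at most $\tau^2$. We solve
\begin{equation}\label{eq:app2}
D_tQ(\theta)-\dv(\kappa(\theta)\nabla\theta)=1_O\big(\dd-\ell_n(\theta)D_t\vp\big),\qquad\partial_\n\theta=0 .
\end{equation}
The right-hand side is bounded above, and it is at least $-\ell_n^2/(4\eps)\ge-CQ(\theta)$. Thus there are positive, spatially constant sub- and supersolutions. After truncating the coefficients outside their range, the equation for $Q(\theta)$ is uniformly parabolic. Schauder's fixed point theorem gives a solution between the two barriers with $\theta\in L^2_tH^1$ and $\partial_tQ(\theta)\in L^2_t(H^1)'$. By the chain rule, for $h\in\mathcal A\cap C^1([0,\infty))$,
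\begin{equation}\label{eq:app3}
D_tQ_h-\dv(h\kappa\nabla\theta)+1_Oh\ell_nD_t\vp=1_Oh\dd+|h'|\kappa|\nabla\theta|^2 .
\end{equation}

Define $p$, with zero mean, by
\begin{equation}\label{eq:press}
\int_\Omega p\,\Delta\phi=\int_\Omega(\bS-\ve\otimes\ve+\bT):\nabla^2\phi\qquad\text{for all smooth }\phi\text{ with }\partial_\n\phi=0 .
\end{equation}
For smooth $\zeta\in\cD$, test \eqref{eq:app1} with $\zeta\ve-\nabla\phi$, where $\Delta\phi=\ve\cdot\nabla\zeta$ and $\partial_\n\phi=0$. Then $\|\phi\|_{H^3}\le C\|\ve\|_{H^1}$. We use $\dv\bT=w\nabla\vp$ and $\partial_te=\dv(\eps\partial_t\vp\nabla\vp)+w\partial_t\vp$, and add \eqref{eq:app2}. This gives \eqref{eq:en} with the right-hand side
\begin{equation}\label{eq:err}
-\iint\zeta\mathfrak e+O\big(\tfrac1n\|\ve\|_{L^2_tH^2}\|\ve\|_{L^2_tH^1}\big),\qquad\mathfrak e=(\ell_n(\bar\theta)-1_O\ell_n(\theta))D_t\vp-1_{O^c}\dd .
\end{equation}
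The second term is absent if $\zeta$ depends only on $t$.

Fix $n$. As $\ell_n$ is bounded, \eqref{eq:app1} bounds $\iint\dd$ uniformly in $\tau$. Then \eqref{eq:app3}, with $h=1$ and $h=(1+z)^{-\delta}$, gives the hypotheses of Lemma \ref{lem:temp} uniformly in $\tau$. The temperatures are therefore precompact in $L^1(\Omega_T)$, so $\bar\theta-\theta\to0$ in $L^1$ as $\tau\to0$. We choose $\tau=\tau_n\le1/n$ such that
\[
\|\mathfrak e\|_{L^1(\Omega_T)}+\|\bar\theta-\theta\|_{L^1(\Omega_T)}+\|\ell_n(\bar\theta)-\ell_n(\theta)\|_{L^2(\Omega_T)}\le1/n .
\]

\subsection{Limit as $n\to\infty$}
By \eqref{eq:err}, $\int_\Omega\mathcal E$ is bounded uniformly in $n$ and $t$. Let $X_n=1+\iint(\dd+|\nabla(1+\theta)^s|^2)$. Equation \eqref{eq:app3} with $h=1+(1+z)^{-\delta}$ and Lemma \ref{lem:temp}(a) give
\[
X_n\le C+C\|\ell(\theta)\|_{L^2(\Omega_T)}X_n^{1/2}\le C+CX_n^{1/2+k/q}.
\]
Hence $X_n\le C$. It follows that $w$ is bounded in $L^2(\Omega_T)$ and $\vp$ in $L^2_tH^2$. By interpolation, $\ve$ and $\nabla\vp$ are bounded in $L^{10/3}(\Omega_T)$, and $\bT$ and $p$ in $L^{5/3}(\Omega_T)$.

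By the Aubin--Lions lemma and Lemma \ref{lem:temp}, along a subsequence $\ve,\vp,\nabla\vp,\theta,\bar\theta$ converge a.e., and $\ell_n(\theta)$, $\ell_n(\bar\theta)$ converge in $L^2$. All fluxes are bounded in $L^{1+}$, and \eqref{eq:err} tends to zero. By \ref{N4} we obtain \eqref{eq:AC}, \eqref{eq:en}, \eqref{eq:press}, and \eqref{eq:mom} for solenoidal $\Y$. The Helmholtz decomposition and \eqref{eq:press} extend \eqref{eq:mom} to all tangential $\Y$. Since $\iint1_{O^c}\dd\to0$, we also obtain \eqref{eq:ren} for $h\in\mathcal A\cap C^1([0,\infty))$.

\subsection{Strict positivity of the temperature}\label{sec:pos}
Apply \eqref{eq:ren} with $h=1/\ell(\cdot+\eta)$ and time cutoffs. This bounds $\nabla\log(\min\{\theta,1\}+\eta)$ in $L^2(\Omega_T)$ uniformly in $\eta\in(0,1)$. By Poincar\'e's inequality and Fatou's lemma, for a.e.\ $t$ either $\theta(t)>0$ a.e.\ or $\theta(t)\equiv0$.

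To exclude the second case, take a nonzero $h\in\mathcal A\cap C^1([0,\infty))$ with bounded support. Then $h\ell^2\le ChQ\le CQ_h$. So \eqref{eq:ren} gives $\frac d{dt}\int Q_h\ge-C\int Q_h$, and $\int Q_h(\theta(t))\ge e^{-Ct}\int Q_h(\theta_0)>0$.

Finally, for $h\in\mathcal A$ apply \eqref{eq:ren} to $h(\cdot+\eta)$ and let $\eta\to0$. The left-hand side converges by dominated convergence, since $\kappa\nabla\theta/\ell\in L^1$. Fatou's lemma applies on the right. This proves Theorem \ref{thm:ex}.\qed

\section{Sharp interface limit}\label{sec:lim}

We now consider the solutions of Theorem \ref{thm:lim}. Constants are independent of $\eps$, and we drop the index $\eps$ when no limit is taken.

\subsection{Intermediate results}
By \eqref{eq:en}, the energy $\int_\Omega\mathcal E$ is constant in time. Hence
\begin{equation}\label{eq:b1}
\|\ve\|_{L^\infty_tL^2}+\|\theta\|_{L^\infty_tL^{1+\alpha}}+\|\vp\|_{L^\infty_tL^4}+\|e\|_{L^\infty_tL^1}\le C .
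\end{equation}
For $h\in\mathcal A$, definition \eqref{eq:mh} gives
\begin{equation}\label{eq:mass}
\|\mm_h\|\le C_h+\sup_\zeta\iint\zeta\,h\ell\,D_t\vp,
\end{equation}
where $\zeta$ runs over time cutoffs. For $h=1/\ell$ the last integral equals $-\iint\zeta'\vp-\int\vp_{\eps,0}$. Moreover $(\ell')^2\le C\ell'\kappa/\ell^2$ in both cases (B) and (L). Therefore
\begin{equation}\label{eq:b2}
\|\mm_{1/\ell}\|+\|\ell(\theta)\|_{L^2_tH^1}\le C .
\end{equation}
Put $\psi(z)=\int_{-1}^z\sqrt{2W}$. Since $|\nabla\psi(\vp)|\le e$, the function $\psi(\vp)$ is bounded in $L^\infty_tW^{1,1}$.

From $\dv\bT=w\nabla\vp$, $\bT\n=e\n$ and \eqref{eq:AC} we obtain, for a.e.\ $t$ and all $\Y\in C^1(\Ob;\R^d)$,
\begin{equation}\label{eq:stress}
\int_\Omega\bT:\nabla\Y=\int_\Omega\big(\eps D_t\vp\nabla\vp\cdot\Y+\vp\dv(\ell\Y)\big)+\int_{\partial\Omega}(e-\ell\vp)\Y\cdot\n .
\end{equation}
Our estimates at a fixed time are expressed through
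\[
N=N_\eps(t)=1+\eps\|D_t\vp(t)\|_2^2+\|\ell(\theta(t))\|_{H^1}^2 .
\]
The next four statements are proved in Section \ref{sec:proofs}.

\begin{lemma}[Trace inequality]\label{lem:trace}
For a.e.\ $t$ and all $g\in H^1(\Omega)$,
\[
\int_\Omega g^2\,\frac{W(\vp)}\eps\le CN^{1/2}\|g\|_{H^1}^2 .
\]
\end{lemma}

\begin{proposition}[Dissipation]\label{prop:diss}
For small $\eps$,
\[
\iint\big(\dd+|\nabla(1+\theta)^s|^2+w^2\big)+\int_0^TN\,dt\le C .
\]
\end{proposition}

\begin{lemma}[Compact trace]\label{lem:dens}
There is $\varsigma\in(0,1)$ such that, for each compact $K\subset\Omega$, all small $\eps$ and a.e.\ $t$,
\[
\int_K|g|\,d\mu^t_\eps\le C_KN^{1/2}\|g\|_{H^\varsigma(\Omega)}\qquad\text{for all }g\in H^\varsigma(\Omega).
\]
\end{lemma}

\begin{lemma}[Integrality]\label{lem:int}
For a.e.\ $t$ the following holds. If, along a subsequence, $N_\eps(t)$ is bounded and $\mu^t_\eps\to\mu_t$ in $\Omega$, then $\sigma^{-1}\mu_t$ is integer $(d-1)$-rectifiable in $\Omega$, and $\eps\nabla\vp_\eps\otimes\nabla\vp_\eps\,dx\to(I-P)\mu_t$ in $\Omega$ along that subsequence.
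\end{lemma}

\subsection{Proof of Theorem \ref{thm:lim}}
We pass to subsequences without relabeling.

\subsubsection{Compactness}\label{sec:comp}
We have $\partial_t\psi(\vp)=\sqrt{2W(\vp)}D_t\vp-\dv(\psi(\vp)\ve)$. Both $\sqrt{2W(\vp)}D_t\vp$ and $\psi(\vp)\ve$ are bounded in $L^2_tL^1$. By the Aubin--Lions--Simon lemma, $\psi(\vp_\eps)$ converges in $C([0,T];L^1)$. Since $\int W(\vp_\eps)\le C\eps$, its limit is $\sigma\chi$ with $\chi\in\{0,1\}$, and $\vp_\eps\to2\chi-1$ in $C([0,T];L^a)$ for $a<4$. The same lemma and \eqref{eq:mom} give $\ve_\eps\to\ve$ in $L^2(\Omega_T)$, with weak convergence in $L^2_tH^1$.

The entropy flux $\kappa\nabla\theta/\ell$ is bounded in $L^{1+}$. On $\{\theta\le1\}$ this follows from \eqref{eq:b2}, and on $\{\theta>1\}$ from Lemma \ref{lem:temp}(b). Moreover,
\[
\partial_t(\Lambda+\vp)=\dv\big(\tfrac\kappa\ell\nabla\theta-(\Lambda+\vp)\ve\big)+\mm_{1/\ell}.
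\]
By Lemma \ref{lem:temp}(c), $\theta_\eps\to\theta$ a.e.\ and in $L^a$ for $a<q$. Hence $Q(\theta_\eps)$ and $\Lambda(\theta_\eps)$ converge in $L^1$, and $\ell(\theta_\eps)$ converges in $L^2$. By interpolation,
\begin{equation}\label{eq:strong}
\ve_\eps\to\ve,\qquad\ell(\theta_\eps)\to\ell(\theta)\qquad\text{in }L^2_tH^\varsigma .
\end{equation}

Since $\mm_{1/\ell}\ge0$, we get $\int\Lambda(\theta(t))\ge\int\Lambda(\theta_0)-2|\Omega|>0$ for a.e.\ $t$. By \eqref{eq:b2}, the dichotomy of Section \ref{sec:pos} applies to $\theta$. Thus $\theta>0$ a.e.

The pressure satisfies \eqref{eq:press}, as one sees by taking gradients in \eqref{eq:mom}. By \eqref{eq:stress}, $|\int\bT:\nabla^2\phi|\le CN^{1/2}\|\phi\|_{W^{2,7/2}}$ when $\partial_\n\phi=0$. Elliptic regularity and duality show that $p$ is bounded in $L^{5/3}(\Omega_T)+L^2_tL^{7/5}$. The velocity is bounded in $L^{10/3}(\Omega_T)\cap L^{8/3}_tL^4$, so $p\ve$ is bounded in $L^{1+}$. By \ref{N4} and Lemma \ref{lem:temp}(b), $p_\eps$, $\bS_\eps$ and $\mathbf q_\eps$ converge weakly in $L^1$ to $p$, $\bS$ and $\mathbf q$.

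\begin{remark}\label{rem:H1}
The strong convergence of the temperature holds also for the weak solutions of \cite{AMP}. There $\ell$ is bounded, $\ell'\ge c(1+z)^{-2}$, $\beta\ge2$ and $\alpha>\frac12$. The entropy inequality then bounds $\iint\dd$ and $\iint|\nabla(1+\theta)^{\beta/2}|^2$. Parts \textup{(a)} and \textup{(c)} of Lemma \ref{lem:temp}, and the bound for $Q\ve$, hold with $s=\beta/2$, for which $q>\beta+1$. The diffusion term in the entropy inequality is the Laplacian of $\int_1^\theta\kappa/\ell$, and this function is bounded in $L^1(\Omega_T)$ after subtracting its spatial mean. So the argument above applies and gives \eqref{H1}.
\end{remark}

\subsubsection{The interface measure}
We may assume that, on $\Ob\times[0,T]$,
\[
\mu_\eps^t\,dt\to\mu=\mu_t\,dt,\qquad\eps\nabla\vp_\eps\otimes\nabla\vp_\eps\to\mathbb A\mu,\qquad-\eps D_t\vp_\eps\nabla\vp_\eps\to\V\mu .
\]
Here $\mathbb A$ is positive semidefinite. The last limit has this form because, by the Cauchy--Schwarz inequality and Proposition \ref{prop:diss}, its action on $\Y$ is at most $C(\int\Y\cdot\mathbb A\Y\,d\mu)^{1/2}$. This also shows that $\V\in L^2(\mu)$ and that $\V$ lies in the range of $\mathbb A$.

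By Lemma \ref{lem:dens} and Proposition \ref{prop:diss},
\begin{equation}\label{eq:sttrace}
\int_0^T\!\!\int_K|g|\,d\mu^t_\eps\,dt\le C_K\|g\|_{L^2_tH^\varsigma}.
\end{equation}
For smooth $g$ the same bound holds for $\mu$, which defines the trace map. Approximating $\ve$ and $\ell(\theta)$ by smooth functions and using \eqref{eq:strong}, we find that in $\Omega_T$
\begin{equation}\label{eq:prod}
\eps(\nabla\vp_\eps\otimes\nabla\vp_\eps)\ve_\eps\to\mathbb A\ve\,\mu,\qquad\ell(\theta_\eps)\,\eps|\nabla\vp_\eps|^2\to\ell(\theta)(\operatorname{tr}\mathbb A)\mu .
\end{equation}

Next, we have
\begin{equation}\label{eq:flux}
-\eps\partial_t\vp\nabla\vp=-\eps D_t\vp\nabla\vp+\eps(\nabla\vp\otimes\nabla\vp)\ve .
\end{equation}
By \eqref{eq:sttrace}, the flux in \eqref{eq:en} is therefore bounded in $L^1(K\times(0,T))$. So $t\mapsto\int\zeta\mathcal E_\eps$ is bounded in $BV(0,T)$ for each $\zeta\in C^1_c(\Omega)$, and it is constant for $\zeta=1$. The kinetic and thermal parts of $\mathcal E_\eps$ converge in $L^1$. A diagonal argument gives $\mu^t_\eps\to\mu_t$ in $\Omega$ and $\mu^t_\eps(\Omega)\to\mu_t(\Ob)$ for a.e.\ $t$. Conservation of the total energy follows. Lower semicontinuity gives $\mu_t\ge\sigma|\nabla\chi(t)|$.

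By Fatou's lemma, $\liminf N_\eps(t)<\infty$ for a.e.\ $t$. Lemma \ref{lem:int} now yields integrality in $\Omega$. It also shows that, for $\Phi\in C_c(\Omega_T;\R^{d\times d})$, the uniformly bounded functions
\[
f_\eps(t)=\int_\Omega\eps\nabla\vp_\eps\otimes\nabla\vp_\eps:\Phi-\int_\Omega(I-P):\Phi\,d\mu_t
\]
satisfy $f_\eps1_{\{N_\eps\le M\}}\to0$ a.e., for each $M$. Since $|\{N_\eps>M\}|\le C/M$, we conclude that $\mathbb A=I-P$ in $\Omega_T$.

\subsubsection{Motion law and balance of momentum}
We integrate \eqref{eq:stress} in time, with $\Y$ tangential, and let $\eps\to0$. This gives \eqref{eq:law} with $I-\mathbb A$ in place of $P$. It remains to identify $\mathbb A$ on $\partial\Omega$.

Fix $b\in C^1_c(\R)$ with $b(0)=0$ and $b'(0)=1$. For arbitrary $\Y\in\cD^d$, the field $\eta\,b(\dist(\cdot,\partial\Omega)/\eta)\Y$ is tangential. Using it and letting $\eta\to0$ gives $\mathbb A\n=\n$ $\mu$-a.e.\ on $\partial\Omega\times(0,T)$. On the other hand, Theorem \ref{thm:chen} and the bound on $\iint w^2$ give $\operatorname{tr}\mathbb A\le1$. Hence $\mathbb A=\n\otimes\n=I-P$ on the boundary.

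Thus $\bT_\eps\to P\mu$ on $\Ob\times[0,T]$, and $P\V=0$. The motion law and the balance of momentum follow. On $\partial\Omega$ the field $\V$ is normal, so it does not contribute to \eqref{eq:law}, and we redefine it there to be zero. Finally, \eqref{eq:len} follows from \eqref{eq:en}, \eqref{eq:prod} and \eqref{eq:flux}.

\subsubsection{Normal velocity}
We adapt an idea of \cite{MR1}. The distribution $\sigma(\partial_t\chi+\dv(\chi\ve))$ is the limit of $\sqrt{2W(\vp_\eps)}D_t\vp_\eps$. By the Cauchy--Schwarz inequality, it is a measure which is absolutely continuous with respect to $\mu$. Since $\sigma|\nabla\chi|\le\mu_t$, mollifying $\ve$ shows that $\dv(\chi\ve)=\ve\cdot\nabla\chi$, with the trace of $\ve$. Hence $\chi\in BV_{\rm loc}(\Omega_T)$ and $|\nabla_{t,x}\chi|\ll\mu$.

Let $\Gamma=\{g=0\}$ be a piece of a $C^1$ hypersurface in $\Omega_T$, with $\nabla_{t,x}g\ne0$. Test \eqref{eq:len} with $\eta\,b(g/\eta)\zeta$ and let $\eta\to0$. The terms that are absolutely continuous with respect to Lebesgue measure disappear, and we obtain
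\[
\partial_tg+(\V+(I-P)\ve)\cdot\nabla g=0\qquad\mu\text{-a.e.\ on }\Gamma .
\]
The measure $\nabla_{t,x}\chi$ is carried by countably many such hypersurfaces and is normal to them. Therefore $\partial_t\chi+(\V+(I-P)\ve)\cdot\nabla\chi=0$. Also $P\nabla\chi=0$, because two rectifiable sets have the same tangent space almost everywhere on their intersection.

This proves \eqref{eq:tr} for test functions supported in $\Omega_T$. Continuity of $\chi$ in time gives the initial term. The identity extends up to $\partial\Omega$ by a cutoff argument, since $\ve\cdot\nabla\dist(\cdot,\partial\Omega)/\dist(\cdot,\partial\Omega)$ is square integrable near $\partial\Omega$ by Hardy's inequality.

\subsubsection{Entropy production inequality}
Take $h=1/\ell$ in \eqref{eq:ren}. By Section \ref{sec:comp} and \ref{N4}, $\langle\mm_{1/\ell},\zeta\rangle$ converges to the left-hand side of \eqref{eq:ent}, and the viscous and thermal productions are lower semicontinuous. For $\Y\in C_c(\Omega_T;\R^d)$ we have
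\[
\frac{\eps|D_t\vp|^2}{\ell(\theta)}\ge-2\eps D_t\vp\nabla\vp\cdot\Y-\ell(\theta)\,\eps|\nabla\vp|^2|\Y|^2 .
\]
By \eqref{eq:prod}, it follows that
\[
\liminf_{\eps\to0}\iint\zeta\frac{\eps|D_t\vp_\eps|^2}{\ell(\theta_\eps)}\ge\int\zeta\big(2\V\cdot\Y-\ell(\theta)|\Y|^2\big)\,d\mu .
\]
The supremum over $\Y$ is the last term of \eqref{eq:ent}. So the limit is a varifold solution.

Under \eqref{H2}, the measures $\mu\ge\sigma|\nabla\chi|\,dt$ have the same mass, and so they coincide.\qed

\subsection{Proof of intermediate results}\label{sec:proofs}
In the proofs of Lemmas \ref{lem:trace} and \ref{lem:dens} we take $d=3$. For $d=2$, the same arguments apply in $\Omega\times(-1,1)$ to functions independent of $x_3$. The boundary integrals over the top and bottom of this cylinder are controlled by \eqref{eq:b1} and $\|\ell\|_2$.

\subsubsection{Proof of Lemma \ref{lem:trace}}
Since $\vp^2\le C(1+|\psi(\vp)|)$, the trace of $\vp$ is bounded in $L^2(\partial\Omega)$. Taking for $\Y$ in \eqref{eq:stress} an extension of $\n$, we obtain
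\[
\int_{\partial\Omega}(e+|\ell\vp|)\le CN^{1/2}.
\]
Fix $x\in\R^3$ and let $y$ denote the position relative to $x$. The field $\Y=y/|y|$ is admissible in \eqref{eq:stress} by approximation, because $\bT\in L^3$. It satisfies
\begin{equation}\label{eq:poh}
\bT:\nabla\Y=\frac1{|y|}\Big(\frac{2W(\vp)}\eps+\eps(\Y\cdot\nabla\vp)^2\Big).
\end{equation}
The right-hand side of \eqref{eq:stress} is at most $CN^{1/2}$. Here we use $|\Y|=1$ and $\int|\vp\ell|/|y|\le\|\vp\|_4\|\ell\|_6\||y|^{-1}\|_{12/7}$. Hence
\begin{equation}\label{eq:pot}
U(x):=\int_\Omega\frac{W(\vp)}{\eps|y|}\le CN^{1/2}\qquad\text{for all }x\in\R^3 .
\end{equation}
We have $-\Delta U=4\pi1_\Omega W(\vp)/\eps$, and we may assume $U>0$. Testing with $g^2/U$, where $g\in C_c^\infty(\R^3)$, gives
\[
4\pi\int_\Omega\frac{g^2W(\vp)}{\eps U}=\int_{\R^3}\Big(\frac{2g\nabla g\cdot\nabla U}U-\frac{g^2|\nabla U|^2}{U^2}\Big)\le\int_{\R^3}|\nabla g|^2 .
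\]
The lemma follows from \eqref{eq:pot} and the extension theorem for $H^1(\Omega)$.\qed

\subsubsection{Proof of Proposition \ref{prop:diss}}
In this proof $\|\cdot\|$ applied to a function is the norm of $L^2(\Omega_T)$.

\emph{Step 1: the multiplier.} Put
\[
G(z)=(1+z)^k+(1+z)^{k-\delta},\qquad h_*=G/\ell,\qquad X=1+\|\mm_{h_*}\| .
\]
The function $h_*$ is the product of the nonincreasing functions $(1+z)^k/\ell$ and $1+(1+z)^{-\delta}$. Hence $h_*\in\mathcal A$, $h_*\ge c$ and $|h_*'|\ge c(1+z)^{-1-\delta}$. For $z\le1$ we also have $|h_*'|\ge cz^{-2}$. By \eqref{eq:ren} and Lemma \ref{lem:temp}(a),
\begin{equation}\label{eq:X}
\iint\big(\dd+|h_*'|\kappa|\nabla\theta|^2+(1+\theta)^q\big)+\|(1+\theta)^s\|_{L^2_tH^1}^2+\int_0^TN\,dt\le CX .
\end{equation}
By \eqref{eq:mass} and \eqref{eq:b2}, $X\le C+C\eps^{-1/2}X^{1/2}$. So $X\le C/\eps$, and \eqref{eq:AC} gives $\|w\|\le C$. It remains to show that $X\le C$. For this we estimate $\iint\zeta G(\theta)D_t\vp$, where $\zeta$ is a time cutoff.

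\emph{Step 2: separating the interface from the bulk.} Define $\omega\in C^1(\R)$ by
\[
\omega(z)=\tfrac12W'(z)\quad\text{for }|z|\le1,\qquad\omega(z)=\operatorname{sgn}(z)\tanh(|z|-1)\quad\text{for }|z|>1 .
\]
Then $|\omega|,|\omega'|\le1$ and $\omega^2+(1-\omega')^2\le CW$. Moreover $|\omega-\frac12W'|\le|W'|1_{\{|z|>1\}}$. Testing the definition of $w$ with $W'(\vp)1_{\{|\vp|>1\}}$, which is a nondecreasing function of $\vp$, gives $\|W'(\vp)1_{\{|\vp|>1\}}\|\le\eps\|w\|$. Therefore
\[
\omega(\vp)=\tfrac12\eps^2\Delta\vp+\eps f,\qquad\|f\|\le C .
\]
Fix $\eta\in(0,1)$ and let $J=\exp(\eta^2\eps\Delta_N)$. This operator is self-adjoint and contracts every $L^a(\Omega)$ and $\|\nabla\cdot\|_2$. The spectral theorem and $\|\nabla\vp\|\le C\eps^{-1/2}$ give
\begin{equation}\label{eq:J}
\|J\omega(\vp)\|\le C_\eta\eps,\qquad\|\nabla J\omega(\vp)\|\le C_\eta\eps^{1/2},\qquad\|g-Jg\|\le\eta\eps^{1/2}\|\nabla g\| .
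\end{equation}

\emph{Step 3: truncating high temperatures.} Define $M\ge1$ by $M^{q-2k}=\eta^{-2}\eps^{-1}$. Let $G_M(0)=G(0)$ and $G_M'(z)=G'(z)c_0(z/M)$, where $c_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq:X},
\begin{equation}\label{eq:GM}
\|G(\theta)-G_M(\theta)\|\le C\eta\eps^{1/2}X^{1/2},\qquad\|\nabla G_M(\theta)\|\le CX^{1/2}.
\end{equation}
The function $h_M=G_M'/Q'$ vanishes for $z\ge2M$ and satisfies
\[
|h_M|+z|h_M'|\le Cz^{-\alpha}(1+z)^{k-1}.
\]
Since $\delta<\alpha\le1$, there is $C_\eta$, independent of $M$, such that $\eta h_*+C_\eta/\ell\pm h_M\in\mathcal A$. Indeed, $\eta h_*$ dominates $h_M$, together with its derivative, for large $z$, and $C_\eta/\ell$ does so on the remaining bounded interval. The functional \eqref{eq:mh} is linear in $h$ and nonnegative for $h\in\mathcal A$. Hence $\mm_{h_M}$ is a signed measure, and by \eqref{eq:b2}
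\begin{equation}\label{eq:dom}
\|\mm_{h_M}\|\le\eta X+C_\eta .
\end{equation}
The last condition in \eqref{eq:exp} says that $2k-1-2\alpha+\beta+\delta\le q-2k$. Thus $h_M^2\kappa/|h_*'|\le CM^{q-2k}$. Also $|h_M\ell|^2\le CM^{2k(1-\alpha)}\le CM^{q-2k}$. Consequently,
\begin{equation}\label{eq:hM}
\|h_M\kappa\nabla\theta\|\le C_\eta\eps^{-1/2}X^{1/2},\qquad\|h_M\ell D_t\vp\|\le C_\eta\eps^{-1}X^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} Writing $G,G_M,\omega$ for $G(\theta),G_M(\theta),\omega(\vp)$, we split
\[
\iint\zeta GD_t\vp=\iint\zeta G(1-\omega')D_t\vp+\iint\zeta(G-JG_M)\omega'D_t\vp+\iint\zeta(JG_M)D_t\omega=:I_1+I_2+I_3 .
\]
First, $|I_1|\le CX^{1/2}(\iint G^2W(\vp)/\eps)^{1/2}$. If $k=0$, this is at most $CX^{1/2}$. If $k=1$, H\"older's inequality and Lemma \ref{lem:trace} give
\[
\int_\Omega G^2\frac{W(\vp)}\eps\le C\big(N^{1/2}\|(1+\theta)^s\|_{H^1}^2\big)^{1/s}\le C\big(N+\|(1+\theta)^s\|_{H^1}^2\big)^{3/(2s)} .
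\]
Since $s>\frac32$, \eqref{eq:X} yields $|I_1|\le CX^{\frac12+\frac3{4s}}$. In both cases $|I_1|\le\eta X+C_\eta$.

Second, \eqref{eq:J} and \eqref{eq:GM} give $|I_2|\le C\eta X$.

Third, let $Z=\zeta J\omega$. Since $\partial_t\omega\in L^2_tL^1$, we have $Z\in H^1_tC^1(\Ob)$, so $Z$ is admissible in \eqref{eq:mh}. Adding a constant to $Q_h$ does not change \eqref{eq:mh}, so we may take $Q_{h_M}=G_M$. We obtain
\begin{align*}
I_3={}&-\langle\mm_{h_M},Z\rangle-\iint\zeta'G_MJ\omega-\int_\Omega G_M(\theta_0)Z(0)\\
&+\iint\big(Z\ve\cdot\nabla G_M-\zeta\omega\,\ve\cdot\nabla JG_M\big)+\iint\big(h_M\kappa\nabla\theta\cdot\nabla Z+h_M\ell D_t\vp\,Z\big).
\end{align*}
As $|J\omega|\le1$, the first line is at most $\eta X+C_\eta$ by \eqref{eq:dom} and \eqref{eq:b1}. The transport terms are at most
\[
2\|\omega\|_{L^\infty_tL^3}\|\ve\|_{L^2_tL^6}\|\nabla G_M\|\le C\eps^{1/3}X .
\]
The last integral is at most $C_\eta X^{1/2}$ by \eqref{eq:J} and \eqref{eq:hM}.

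Inserting these bounds in \eqref{eq:mass} gives $X\le C(\eta+\eps^{1/3})X+C_\eta$, with $C$ independent of $\eta$. We choose $\eta$ and then $\eps$ small.\qed

\subsubsection{Proof of Lemma \ref{lem:dens}}
\emph{Step 1: an estimate at unit scale.} Let $u\in H^2(B_2)$ solve $-\Delta u+W'(u)=f$, and put $F=\int_{B_2}(W(u)+f^2)$. We claim that
\begin{equation}\label{eq:unit}
\big\||\nabla u|^2+W(u)\big\|_{L^3(B_1)}\le CF .
\end{equation}
Testing with $\phi^6u^3$, where $\phi$ is a cutoff, gives $\int_{B_{7/4}}u^6\le C(1+F)$. Elliptic regularity then gives $\|u\|^2_{H^2(B_{3/2})}\le C(1+F)$. On $B_{3/2}$ we have $\|u\|_{12}^4\le\|u\|_6^2\|u\|_\infty^2\le C\|u\|_6^3\|u\|_{H^2}$. This proves \eqref{eq:unit} with $1+F$ in place of $F$.

If $F$ is small, then $u$ is bounded in $C^{1/2}(B_{3/2})$. So $|u\mp1|\le\frac12$ in $B_{3/2}$ for one choice of sign. There $(u\mp1)^2+W'(u)^2\le CW(u)$, whence $\|u\mp1\|^2_{H^2(B_1)}\le CF$. This proves \eqref{eq:unit}.

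We rescale, and use $\int_{B_r}\eps w^2\le CNr^2$ for $\eps\le r\le1$, which follows from \eqref{eq:AC} and $\|\ell\|_6^2\le CN$. For concentric balls with $B_{2\eps}\subset\Omega$ we get
\begin{equation}\label{eq:small}
\mu^t_\eps(B_r)\le C\Big(\frac r\eps\Big)^2\int_{B_{2\eps}}\Big(\frac{W(\vp)}\eps+\eps w^2\Big)\le C\Big(\frac r\eps\Big)^2\big(\mu^t_\eps(B_{2\eps})+N\eps^2\big),\qquad r\le\eps .
\end{equation}

\emph{Step 2: hole filling.} Consider balls centered at a point of $K$, and let $y$ be the position relative to the center. Fix $r_0<\frac14\min\{1,\dist(K,\partial\Omega)\}$, and put $\Phi(r)=\int_{B_r}W(\vp)/(\eps|y|)$. By \eqref{eq:pot}, $\Phi\le CN$. Let $8\eps\le r\le r_0$. Covering by balls of radius $\eps$ and using the first inequality in \eqref{eq:small}, we find
\begin{equation}\label{eq:cover}
\begin{aligned}
\mu^t_\eps(B_{2r}\setminus B_r)&\le Cr\big(\Phi(4r)-\Phi(r/2)\big)+CNr^2,\\
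\mu^t_\eps(B_{2r})&\le Cr\Phi(4r)+CNr^2\le CNr .
\end{aligned}
\end{equation}
Now use \eqref{eq:stress} with $\Y=c_0(|y|/r)\,y/|y|$. Its right-hand side is at most
\[
CN^{1/2}\mu^t_\eps(B_{2r})^{1/2}+C\|\vp\|_4\|\ell\|_{H^1}r^{3/4}\le CNr^{1/2}.
\]
By \eqref{eq:poh} and \eqref{eq:cover}, $\Phi(r/2)\le C_1(\Phi(4r)-\Phi(r/2))+CNr^{1/2}$, with an absolute constant $C_1$. Thus
\[
\Phi(r/2)\le\frac{C_1}{C_1+1}\Phi(4r)+CNr^{1/2}.
\]
Iteration gives $\Phi(r)\le C_KNr^\gamma$ for $4\eps\le r\le r_0$, with an absolute constant $\gamma\in(0,\frac12)$. By \eqref{eq:cover} and \eqref{eq:small},
\[
\mu^t_\eps(B_r)\le C_KNr^{d-2+\gamma}\qquad\text{for all }0<r\le r_0 .
\]

\emph{Step 3: duality.} Let $1-\gamma/2<\varsigma<1$ and $m=\mu^t_\eps\llcorner K$. The Bessel kernel of order $2\varsigma$ is at most $C|x|^{2\varsigma-d}$, and $m$ has bounded mass. Hence
\[
\|m\|^2_{H^{-\varsigma}(\R^d)}\le C\int\!\!\int|x-x'|^{2\varsigma-d}\,dm(x)\,dm(x')\le C_KN .
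\]
We conclude by pairing $m$ with an extension of $|g|$ to $H^\varsigma(\R^d)$.\qed

\subsubsection{Proof of Lemma \ref{lem:int}}
At the given time, put
\[
g=\exp(\eps^2\Delta_N)\ell(\theta),\qquad\tilde\vp=\vp-\tfrac\eps2g .
\]
Then $\|g\|_{H^1}\le C$ and $\|\ell-g\|_2+\eps^2\|\Delta g\|_2\le C\eps$. Using $\frac12W''(\vp)=1+\frac32(\vp^2-1)$ and \eqref{eq:AC}, we compute
\[
\tilde w:=-\eps\Delta\tilde\vp+\tfrac1\eps W'(\tilde\vp)=-\eps D_t\vp+(\ell-g)+\tfrac{\eps^2}2\Delta g-\tfrac32(\vp^2-1)g+\tfrac34\eps\vp g^2-\tfrac18\eps^2g^3 .
\]
Therefore
\[
\frac1\eps\int_\Omega\tilde w^2\le C\Big(N+\eps+\int_\Omega g^2\frac{W(\vp)}\eps+\eps\|\vp\|_6^2\|g\|_6^4+\eps^3\|g\|_6^6\Big)\le C,
\]
by Lemma \ref{lem:trace} and $\eps\|\vp\|^2_{H^1}\le C$.

Moreover, $\sqrt\eps\,\nabla(\tilde\vp-\vp)$ and $\eps^{-1/2}(\sqrt{W(\tilde\vp)}-\sqrt{W(\vp)})$ tend to zero in $L^2$. The second of these is at most $C\sqrt\eps|g|(|\vp|+\eps|g|)$ pointwise. So the energy densities of $\tilde\vp$ and $\vp$ differ by $o(1)$ in $L^1$, and the same is true of the tensors $\eps\nabla\tilde\vp\otimes\nabla\tilde\vp$ and $\eps\nabla\vp\otimes\nabla\vp$. The lemma follows from Theorem \ref{thm:RS} applied to $\tilde\vp$.\qed

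\section{Failure of the energy convergence hypothesis}\label{sec:cex}

We prove Theorem \ref{thm:cex}. The initial temperature will be low at the inner wall and high elsewhere. An interface close to either wall then reaches that wall quickly, and the two outcomes are opposite pure phases. After the heat has spread, no visible spherical interface can survive for long. By continuity, however, some diffuse interface does survive.

\subsection{The data}
Put $b(r,z)=\frac2\sigma\ell(z)-\frac{d-1}r$, and choose $R_0$ so large that $b(R_0,1)>0$. Let $\Theta$ be smooth and positive on $[0,1]$, constant near both endpoints, and such that
\[
b(R_0,\Theta(0))<0,\qquad\Theta(1)=1,\qquad\int_0^1\Lambda(\Theta)>\Lambda(2)+2 .
\]
Set $\theta_0(x)=\Theta\big(\frac{|x|-R_0}{R_1-R_0}\big)$, with $R_1-R_0$ so small that
\begin{equation}\label{eq:thin}
\int_\Omega\Lambda(\theta_0)>(\Lambda(2)+2)|\Omega|,\qquad\int_\Omega Q(\theta_0)<\tfrac12\Sigma(R_0),\qquad\Sigma(R_1)<\tfrac32\Sigma(R_0).
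\end{equation}
For $a\in(R_0,R_1)$, let $\vp^a_{\eps,0}$ be the profile $\tanh((a-|x|)/(\sqrt2\eps))$, smoothly cut off to equal $\pm1$ where $||x|-a|\ge\sqrt\eps$. If $a_\eps\to a\in(R_0,R_1)$, the data $\vp^{a_\eps}_{\eps,0}$ are well prepared as required in Theorem \ref{thm:cex}.

For small $\eps$, equations \eqref{eq:AC}--\eqref{eq:heat} with $\ve=0$ have a unique global classical solution $(\vp^a_\eps,\theta^a_\eps)$ with these data. We recall the a priori bounds, which use standard parabolic theory \cite{LSU}. Since $\ell$ is bounded, the maximum principle gives $|\vp|\le2$. Maximal regularity then bounds $\partial_t\vp$ in every $L^m$, $m<\infty$. The heat source $\eps|\partial_t\vp|^2-\ell\partial_t\vp$ is bounded in the same spaces and is at least $-C_\eps Q(\theta)$. As $\kappa/Q'\ge c$, it follows that $Q(\theta)$ is bounded above and away from zero. The De Giorgi--Nash and Schauder estimates now bound the solution in $C^{2+\gamma,1+\gamma/2}$ for some $\gamma>0$. The Leray--Schauder theorem gives existence, and Gronwall's lemma gives uniqueness.

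By uniqueness and compactness, the solution is radial and depends continuously on $a$. Since $\dv\bT$ is radial, it is a gradient, and \eqref{eq:NS} holds with $\ve=0$. Thus we have classical, and in particular suitable, solutions of the full system.

A \emph{radial limit} is a varifold solution obtained by Theorem \ref{thm:lim} from these solutions, along some sequence $\eps\to0$ with $a_\eps\to a\in(R_0,R_1)$. By \eqref{eq:thin}, each radial limit satisfies
\begin{equation}\label{eq:two}
\mu_t(\Ob)<2\Sigma(R_0)\qquad\text{for a.e.\ }t .
\end{equation}

\subsection{Structure of radial limits}

\begin{lemma}\label{lem:tri}
For a radial limit and a.e.\ $t$, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item In $\Omega$ we have $\mu_t=\sigma|\nabla\chi(t)|=\sigma\cH^{d-1}\llcorner\partial B_{\rho(t)}$ for some $\rho(t)\in(R_0,R_1)$.
\item The function $\chi$ is constant on $\Omega\times[t,T]$.
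\item We have $\nabla\chi(t)=0$ and $\mu_t(\partial\Omega)\ge\Sigma(R_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Omega$, the measure $\sigma^{-1}\mu_t$ is integer rectifiable and rotation invariant, so it is a finite sum of spheres. If $\chi(t)$ is not constant, \eqref{eq:two} gives (a).

Suppose that $\chi(t)\equiv0$; the case $\chi(t)\equiv1$ is analogous. Pass to a subsequence along which $N_\eps(t)$ is bounded. For small $\eps$, the conditions $\vp\le-\frac12$ and $\vp\ge\frac12$ on $\Ob$ are each preserved in time. This follows from the maximum principle, because $W'(\mp\frac12)=\pm\frac38$ and $\ell$ is bounded. So (b) holds if $\max\vp_\eps(t)\le-\frac12$ along a subsequence.

Otherwise, let $r_\eps\to r_*$ be radii at which the maximum is attained. The function $\Xi=\frac\eps2(\partial_r\vp)^2-W(\vp)/\eps$ satisfies
\[
\partial_r(\Xi+\ell\vp)=\eps\partial_t\vp\,\partial_r\vp+\vp\,\partial_r\ell-\tfrac{d-1}r\eps(\partial_r\vp)^2 .
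\]
Both $\Xi$ and the right-hand side are bounded in $L^1(R_0,R_1)$, so $|\Xi|\le C$. By the Neumann condition, $\partial_r\vp_\eps(r_\eps)=0$ even if $r_\eps$ is an endpoint. Hence $W(\vp_\eps(r_\eps))\le C\eps$, and so $\vp_\eps(r_\eps)\to1$.

But $\vp_\eps(t)\to-1$ in $L^1$, and $e\ge|\nabla\psi(\vp)|$. Thus, on each side of $r_*$ that lies in $(R_0,R_1)$, energy at least $\Sigma(R_0)-o(1)$ concentrates at $r_*$. By \eqref{eq:two}, $r_*$ is an endpoint. This gives (c).
\end{proof}

We shall fix $T\ge1$ below. Assume, for a contradiction, that
\begin{equation}\label{eq:contra}
\text{for every radial limit on $(0,T)$, alternative (c) holds only on a null set of times.}
\end{equation}
Given a radial limit, let $t^*$ be the first time at which (b) holds, or $t^*=T$ if there is none. Then (a) holds a.e.\ on $(0,t^*)$. Write $A(t)=\{\chi(t)=1\}$. By \eqref{eq:law} and \eqref{eq:tr}, for a.e.\ $t<t^*$,
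\begin{equation}\label{eq:vol}
\frac d{dt}|A(t)|=\Big(\frac2\sigma\ell(\theta(\rho,t))\mp\frac{d-1}\rho\Big)\cH^{d-1}(\partial B_\rho).
\end{equation}
The upper sign applies when $A(t)$ is the inner component. The speed of the interface is bounded, so \eqref{eq:tr} also gives
\begin{equation}\label{eq:lip}
\|\chi(t)-\chi_0\|_1\le Ct\qquad\text{for }t\le t^* .
\end{equation}
Let $\mathcal P(t)=\int_\Omega\ell'\kappa\ell^{-2}|\nabla\theta|^2$. Our assumptions on $\ell$ imply
\begin{equation}\label{eq:P}
\|\nabla(1+\theta)^{\beta/2}\|_2^2+\|\nabla\ell(\theta)\|_2^2\le C\mathcal P .
\end{equation}
From here on, constants are independent of $a$ and $T$.

\subsection{Long times}
By \eqref{eq:ent} and conservation of energy, $\int_0^T\mathcal P\le C$. Also $\int\Lambda(\theta(t))>\Lambda(2)|\Omega|$ by \eqref{eq:thin}, so $\max\theta(t)>2$. If $\min\theta(t)<1$, then \eqref{eq:P} and radial symmetry give $\mathcal P(t)\ge c>0$. The set of such times therefore has measure at most $C$.

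At all other times before $t^*$, \eqref{eq:vol} and $b(R_0,1)>0$ give $\frac d{dt}|A|\ge c>0$. At the exceptional times, $\frac d{dt}|A|\ge-C$. Since $0\le|A|\le|\Omega|$, we conclude that $t^*\le T_*$, with $T_*$ independent of $a$ and $T$. We fix $T=T_*+1$. Then
\begin{equation}\label{eq:pure}
\chi(T)\equiv0\quad\text{or}\quad\chi(T)\equiv1\qquad\text{for every radial limit.}
\end{equation}

\subsection{Short times}
Let $a$ lie in the first or the last third of $(R_0,R_1)$. We first show that $A(t)$ remains the inner component for a short time.

Choose a smooth radial $\zeta$, with $0\le\zeta\le1$, which vanishes on the third containing $a$ and equals $1$ on the opposite third. As $\ve=0$, the flux in \eqref{eq:en} is bounded in $L^m(0,1;L^1)$ for some $m>1$. Hence, for a.e.\ $t<1$,
\[
\int\zeta\,d\mu_t\le\int_\Omega Q(\theta_0)+Ct^{1-1/m}.
\]
By \eqref{eq:thin}, there is $t_0\in(0,1)$ such that $\rho(t)$ avoids the opposite third for $t<\min\{t_0,t^*\}$. If $A(t)$ were the outer component, $\chi(t)$ would differ from $\chi_0$ on all of that third. This contradicts \eqref{eq:lip} once $t_0$ is small. Thus \eqref{eq:vol} becomes
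\begin{equation}\label{eq:ode}
\dot\rho=b(\rho,\theta(\rho,t)),\qquad\rho(0)=a,\qquad t<\min\{t_0,t^*\}.
\end{equation}

We next compare $\theta$ with $\theta_0$ on this interval. Since $\dot\rho$ is bounded, conservation of energy gives
\[
\int_\Omega\big(Q(\theta(t))-Q(\theta_0)\big)\le\Sigma(a)-\Sigma(\rho(t))\le Ct .
\]
We subtract \eqref{eq:ent}, tested with $\ell(\theta_0)1_{[0,t]}$, and use \eqref{eq:lip}. For a.e.\ $t$ this yields
\begin{equation}\label{eq:ball}
\int_\Omega\int_{\theta_0}^{\theta(t)}\Big(1-\frac{\ell(\theta_0)}{\ell(z)}\Big)Q'(z)\,dz\,dx+c\int_0^t\mathcal P\le Ct+C\int_0^t\!\!\int_\Omega\frac\kappa\ell|\nabla\theta| .
\end{equation}
Put $g=\ell(\theta)-\ell(\theta_0)$. The first term is at least $c\|g(t)\|_2^2$, because $\theta_0$ takes values in a compact subset of $(0,\infty)$ and $\ell$ is bounded and Lipschitz.

To bound the last term, integrate the radial derivative of $(1+\theta)^{(\beta+1+\alpha)/2}$. By \eqref{eq:P} and the energy bound, $\|1+\theta\|_\infty^{\beta+1+\alpha}\le C(1+\mathcal P)$. Since $\kappa/\ell'\le C(1+\theta)^{\beta+2}$, it follows that for every $\eta>0$
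\[
\int_\Omega\frac\kappa\ell|\nabla\theta|\le\mathcal P^{1/2}\Big(\int_\Omega\frac\kappa{\ell'}\Big)^{1/2}\le C\mathcal P^{1/2}\|1+\theta\|_\infty^{(\beta+1-\alpha)/2}\le\eta\mathcal P+C_\eta .
\]
So \eqref{eq:ball} gives $\|g(t)\|_2^2+\int_0^t\|g\|_{H^1}^2\le Ct$. For radial functions on the shell, $\|g\|_\infty^2\le C\|g\|_2\|g\|_{H^1}$. Hence $\int_0^t\|g\|_\infty\le Ct^{5/4}$, and \eqref{eq:ode} implies
\begin{equation}\label{eq:taylor}
|\rho(t)-a-t\,b(a,\theta_0(a))|\le Ct^{5/4}\qquad\text{for }t<\min\{t_0,t^*\}.
\end{equation}

For $a$ near $R_0$ we have $b(a,\theta_0(a))\le-2c$ for some $c>0$. Choose $t_1\le t_0$ with $Ct_1^{1/4}\le c$, and then $a_0$ with $0<a_0-R_0<ct_1$. For $a=a_0$, \eqref{eq:taylor} gives $\rho(t)\le a_0-ct$ for $t<\min\{t_1,t^*\}$. This forces $t^*<t_1$. By continuity in time, the constant $\chi(t^*)$ is $0$. So $\chi(T)\equiv0$ for every radial limit with $a=a_0$.

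In the same way, since $b(R_1,1)>0$, there is $a_1$ near $R_1$ such that $\chi(T)\equiv1$ for every radial limit with $a=a_1$.

\subsection{Conclusion}
The function $F_\eps(a)=\int_\Omega\vp^a_\eps(\cdot,T)$ is continuous on $[a_0,a_1]$. By the previous subsection and Theorem \ref{thm:lim},
\[
F_\eps(a_0)\to-|\Omega|,\qquad F_\eps(a_1)\to|\Omega| .
\]
So for small $\eps$ there is $a_\eps\in[a_0,a_1]$ with $F_\eps(a_\eps)=0$. Along a subsequence, these solutions converge to a radial limit with $|A(T)|=|\Omega|/2$. This contradicts \eqref{eq:pure}.

Hence \eqref{eq:contra} is false, and some radial limit satisfies (c) on a set of times of positive measure. Since $\mu_t\ge\sigma|\nabla\chi(t)|$ for a.e.\ $t$, hypothesis \eqref{H2} fails for it. This proves Theorem \ref{thm:cex}.\qed

\appendix
\section{Two results on diffuse interfaces}

For $u\in H^2(\Omega)$ write $e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps W(u)$ and $w_\eps(u)=-\eps\Delta u+\frac1\eps W'(u)$.

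\begin{theorem}[R\"oger--Sch\"atzle {\cite[Theorems 4.1 and 5.1, Proposition 4.9]{RS}}]\label{thm:RS}
Let $d\in\{2,3\}$ and $u_\eps\in H^2(\Omega)$. Suppose that $\int_\Omega(e_\eps(u_\eps)+\eps^{-1}w_\eps(u_\eps)^2)$ is bounded and that $e_\eps(u_\eps)\,dx\to m$ in $\Omega$. Then $\sigma^{-1}m$ is integer $(d-1)$-rectifiable, and $\eps\nabla u_\eps\otimes\nabla u_\eps\,dx\to(I-P)m$ in $\Omega$, where $P$ is the projection onto the tangent space of $m$.
\end{theorem}

The last assertion combines the vanishing of the discrepancy with the convergence of the associated varifolds; see also \cite[Section 5]{MR1}. The statement for $H^2$ functions follows from that for smooth functions by density.

\begin{theorem}[Chen {\cite[Theorem 3.6]{Chen}}]\label{thm:chen}
For every small $\eta>0$ there are $\eps_\eta,C_\eta>0$ such that, for all $\eps<\eps_\eta$ and $u\in H^2_N(\Omega)$,
\[
\int_\Omega\Big(\frac\eps2|\nabla u|^2-\frac{W(u)}\eps\Big)^+\le\eta\int_\Omega e_\eps(u)+\eps C_\eta\int_\Omega w_\eps(u)^2 .
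\]
\end{theorem}

\end{document}
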